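\documentclass[a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ze}{\varepsilon}

\begin{document}

\title[Nonholonomic constraints: a proof by restriction]
{Nonholonomic Constraints: a Proof by Restriction of Covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{General algebroids, double vector bundles, nonholonomic
mechanics, Tulczyjew differential.}

\subjclass[2020]{70F25, 53D17, 70G45, 70H03}


\begin{abstract}
Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego proved that a
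mechanical Lagrangian $L$ with a linear constraint $D$ generates the
same dynamics as $L_{\mid D}$ does, without constraints, for an induced
algebroid structure on $D$. We give a short coordinate-free proof, for
general algebroids and for constraints supported on submanifolds. Along
$D$, the differential $\xd L$ lies in a subbundle on which the dynamics
factors through the restriction of covectors to $D$, and the restriction
of $\xd L$ is $\xd(L_{\mid D})$. Neither dynamics has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the approach to mechanics due to W.~M.~Tulczyjew \cite{Tu}, dynamics
is produced in two steps. One differentiates the Lagrangian, and then one
applies a fixed map which turns covectors into vectors tangent to the
phase space. If the velocities form a vector bundle $E$, this map
$\ze:\sT^*E\to\sT E^*$ is an {\it algebroid} structure \cite{GU,GGU}, and
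the result is the {\it Tulczyjew differential} $\Lambda_L=\ze\circ\xd L$.
A linear nonholonomic constraint $D\subset E$ adds a third step, the
projection onto $\sT D^*$, and leads to the constrained differential
$\Lambda^D_L$ \cite{GG}.

The main theorem of Grabowski, de Le\'on, Marrero and Mart\'{\i}n de
Diego \cite[Theorem 5.1]{GLMM} says that, for $L$ of mechanical type,
$\Lambda_L^D$ is the unconstrained Tulczyjew differential of
$l=L_{\mid D}$ for the algebroid $(D,\ze_P)$ induced by the orthogonal
projection $P$. On the Hamiltonian side this corresponds to describing
the motion by a nonholonomic bracket \cite{SM,LMM,LLLM}.

The proof in \cite{GLMM} computes $\Lambda^D_L$ and $\ze_P$ in coordinates
adapted to the constraint, chooses an orthonormal frame, computes
$\ze_P\circ\xd l$, and compares the resulting equations. The shortest
later argument known to us, and the one closest to ours, is that of
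Grabowska, Borczy\'nska, Majsak and Sobczak \cite[Section 2.2]{GBMS}. It
treats $E=\sT M$ with $D$ supported on all of $M$. They write the
constrained equations in an adapted frame, note that these differ from
the equations on an algebroid only by a term containing the derivatives
of $L$ along $D^\perp$, and check that this term vanishes.

This vanishing is also the only property of $L$ used below. The
simplification is that we use it {\it before} applying $\ze$. At that
stage it says that $\xd L$ maps $D$ into the bundle $K$ of covectors which
annihilate the directions of $D^\perp$. With $r$ denoting the restriction
of covectors to $D$, we get the diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix@C+25pt{
D\ar[r]^{\xd L}\ar[dr]_{\xd l} & K\ar[d]^{r}\ar[r]^{\sT i_D^*\circ\ze}
& \sT D^*\\
& \sT^*D\ar[ur]_{\ze_P} & }}
\end{equation}
The left triangle is the chain rule, the right triangle is the definition
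of $\ze_P$, and together they give the theorem. The argument needs no
adapted coordinates, no orthonormal frame, and no explicit form of either
system of equations.

Sections \ref{s2} and \ref{s3} contain the definitions. In Section
\ref{s4} we recall the structure $\ze_P$ of \cite{GLMM} and, so as to
assume no result of that paper, we check without coordinates that it is a
well-defined algebroid. The theorem is proved in Section \ref{s5}, and
Section \ref{s6} gives two examples.

\section{Lagrangian mechanics on algebroids}\label{s2}

Let $\tau:E\to M$ be a vector bundle with dual $\pi:E^*\to M$. We write
$h_t$ for the multiplication by $t$ in either bundle. A covector
$\beta\in\sT^*_eE$, where $e\in E_x$, has a {\it vertical part}
$\bar\beta\in E_x^*$, given by
\[
\langle\bar\beta,w\rangle=
\Big\langle\beta,\frac{\xd}{\xd t}\Big|_{t=0}(e+tw)\Big\rangle,
\qquad w\in E_x .
\]

An {\it algebroid} structure on $E$ is a morphism of double vector bundles
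$\ze:\sT^*E\to\sT E^*$ over the identity of $E^*$ \cite{GU}. Explicitly,
it is a smooth map such that
\begin{equation}\label{alg}
\ze(\beta)\in\sT_{\bar\beta}E^*,\qquad
\ze(t\beta)=\sT h_t(\ze(\beta)),\qquad
\ze(t\,h_{1/t}^*\beta)=t\,\ze(\beta)\qquad(t\neq0).
\end{equation}
The last two conditions say that $\ze$ respects the scalar
multiplications of the two vector bundle structures. Additivity is then
automatic, since a smooth homogeneous map of degree one between vector
spaces equals its derivative at the origin (cf.\ \cite{GR}). Neither
skew-symmetry nor the Jacobi identity is assumed.

In the coordinates induced by any local frame $(e_a)$, such a map has the
standard form \cite{GU}
\begin{equation}\label{loc}
\ze(x^i,y^a,p_j,\xi_b)=
\big(x^i,\ \xi_b,\ \rho^j_a(x)y^a,\
\mathcal C^c_{ab}(x)y^a\xi_c+\sigma^j_b(x)p_j\big).
\end{equation}
Here $\rho,\sigma:E\to\sT M$ are the left and right anchors, and
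$[e_a,e_b]_\ze=\mathcal C^c_{ab}e_c$ is the bracket. We shall use
(\ref{loc}) only through the description it gives of the anchors: for
$\beta\in\sT^*_eE$, $e\in E_x$ and $p\in\sT^*_xM$,
\begin{equation}\label{anchors}
\sT\pi(\ze(\beta))=\rho(e),\qquad
\ze(\beta+\tau^*p)=\ze(\beta)+(p\circ\sigma)^{\mathsf v},
\end{equation}
where $\mu^{\mathsf v}\in\sT_{\bar\beta}E^*$ denotes the vertical lift of
$\mu\in E_x^*$.

A Lagrangian $L:E\to\R$ has the {\it Tulczyjew differential}
$\Lambda_L=\ze\circ\xd L$ and the {\it Legendre map}
$\lambda_L=\tau_{E^*}\circ\Lambda_L$, where $\tau_{E^*}:\sT E^*\to E^*$ is
the projection. Its {\it Euler-Lagrange equation}, for curves $\gamma$ in
$E$, is \cite{GGU}
\begin{equation}\label{EL}
\bt(\lambda_L\circ\gamma)=\Lambda_L\circ\gamma ,
\end{equation}
with $\bt$ standing for the tangent prolongation of a curve.

\section{Nonholonomic dynamics}\label{s3}

Let $D\subset E$ be a vector subbundle over a submanifold $D_M\subset M$.
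Put $F=E_{\mid D_M}$, and let $i_D^*:F^*\to D^*$ be dual to the inclusion.
As in \cite{GLMM}, we assume the {\it strong admissibility condition}
\begin{equation}\label{adm}
\rho(D)\subset\sT D_M,\qquad\sigma(D)\subset\sT D_M ,
\end{equation}
which always holds if $D_M=M$. By the first inclusion and
(\ref{anchors}), $\ze$ sends covectors at points of $D$ to vectors tangent
to $F^*=\pi^{-1}(D_M)$. So we have a smooth map
\[
\Phi=\sT i_D^*\circ\ze:\ (\sT^*E)_{\mid D}\longrightarrow\sT D^* .
\]

\begin{definition}[\cite{GG,GLMM}]
The {\it nonholonomic Tulczyjew differential} of $L$ is
$\Lambda^D_L=\Phi\circ(\xd L)_{\mid D}$. With
$\lambda^D_L=\tau_{D^*}\circ\Lambda^D_L$, the {\it nonholonomic
Euler-Lagrange equation} for curves $\gamma$ in $D$ is
\begin{equation}\label{nEL}
\bt(\lambda^D_L\circ\gamma)=\Lambda^D_L\circ\gamma .
\end{equation}
\end{definition}

\section{The reduced algebroid on the constraint}\label{s4}

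Fix any decomposition $F=D\oplus D^\perp$, with projection $P:F\to D$. For
$e\in D$ we have
\begin{equation}\label{split}
\sT_eF=\sT_eD\oplus\ker\sT_eP ,
\end{equation}
and $\ker\sT_eP$ consists of the velocities of the lines $e+tw$ with
$w\in D^\perp_{\tau(e)}$. The annihilators of these kernels form a vector
bundle over $D$,
\[
K=\{\beta\in(\sT^*E)_{\mid D}\ :\ \bar\beta\text{ vanishes on }D^\perp\}.
\]
By (\ref{split}), the restriction of covectors
\[
r:K\to\sT^*D,\qquad r(\beta)=\beta_{\mid\sT D},
\]
is a surjective morphism of vector bundles over $D$, and its kernel is the
annihilator of $\sT F$.

\begin{proposition}\label{prop}
There is a unique map $\ze_P:\sT^*D\to\sT D^*$ such that
\begin{equation}\label{def}
\Phi=\ze_P\circ r\quad\text{on }K,
\end{equation}
and it is an algebroid structure on $D$.
\end{proposition}

\begin{proof}
A covector which annihilates $\sT_eF=(\sT_e\tau)^{-1}(\sT D_M)$ is of the
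form $\tau^*p$, with $p$ annihilating $\sT D_M$. By (\ref{anchors}), adding
it to $\beta$ changes $\Phi(\beta)$ by the vertical lift of
$p\circ\sigma_{\mid D}$, which is zero by (\ref{adm}). Hence $\Phi$ is
constant on the fibres of the surjective submersion $r$ and descends to a
unique smooth map $\ze_P$.

The vector $\ze_P(r(\beta))=\Phi(\beta)$ is attached at
$\bar\beta_{\mid D}=\overline{r(\beta)}$, which is the first condition in
(\ref{alg}). The other two are inherited from $\ze$. Indeed, the
operations $\beta\mapsto t\beta$ and $\beta\mapsto t\,h^*_{1/t}\beta$
preserve $K$ and commute with $r$, while $\sT i_D^*$ commutes with
$\sT h_t$ and with the multiplication of tangent vectors by $t$.
\end{proof}

This is the {\it nonholonomic algebroid structure} of
\cite[Section 4]{GLMM}. There it is defined as $\Phi$ composed with the
relation which assigns to $\alpha\in\sT^*_eD$ all $\beta\in\sT^*_eE$ with
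$\beta_{\mid\sT_eF}=\alpha\circ\sT_eP$. By (\ref{split}), this condition
means exactly that $\beta\in K$ and $r(\beta)=\alpha$.

\begin{remark}
The description of $\ze_P$ by a bracket \cite{GLMM} will not be needed, but
it is easily recovered. Take coordinates adapted to $D_M$ and a frame
adapted to $D\oplus D^\perp$, and lift $\alpha$ to $K$ by setting the
missing components equal to zero. Then (\ref{def}) becomes (\ref{loc})
with the indices restricted to those of $D_M$ and $D$. So the anchors of
$\ze_P$ are $\rho_{\mid D}$ and $\sigma_{\mid D}$, and
$[X,Y]_{\ze_P}=P[X,Y]_\ze$.
\end{remark}

\section{Lagrangians of mechanical type}\label{s5}

Let now
\[
L(e)=\tfrac12\,\mathcal G(e,e)-V(\tau(e)),
\]
with $\mathcal G$ a bundle metric on $E$ and $V$ a function on $M$. We take
for $D^\perp$ the $\mathcal G$-orthogonal complement of $D$ in $F$, so that
$P$ is the orthogonal projection.

\begin{theorem}[{\cite[Theorem 5.1]{GLMM}}]\label{main}
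Let $(E,\ze)$ be an algebroid, $D$ a subbundle over a submanifold $D_M$
satisfying {\rm(\ref{adm})}, and $L$ a Lagrangian of mechanical type. Then
\[
\Lambda^D_L=\Lambda_l ,
\]
where $\Lambda_l$ is the Tulczyjew differential of $l=L_{\mid D}$ on the
algebroid $(D,\ze_P)$. Consequently, the nonholonomic Euler-Lagrange
equation of $(L,D)$ is the unconstrained Euler-Lagrange equation of $l$ on
$(D,\ze_P)$.
\end{theorem}

\begin{proof}
Let $e\in D$. For every $w\in D^\perp_{\tau(e)}$,
\begin{equation}\label{key}
\frac{\xd}{\xd t}\Big|_{t=0}L(e+tw)=\mathcal G(e,w)=0 ,
\end{equation}
so $\xd L(e)\in K$. Since $r(\xd L(e))=\xd l(e)$, formula (\ref{def}) gives
\[
\Lambda^D_L(e)=\Phi(\xd L(e))=\ze_P(\xd l(e))=\Lambda_l(e).
\]
Applying $\tau_{D^*}$ we get $\lambda^D_L=\lambda_l$, so (\ref{nEL}) is
equation (\ref{EL}) for $l$.
\end{proof}

\begin{remark}
The metric was used only to make the derivative in (\ref{key}) vanish. The
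proof therefore applies to any Lagrangian and any complement such that
$\lambda_L(D)$ annihilates $D^\perp$. For instance, $\mathcal G$ may be
indefinite or degenerate, provided that its restriction to $D$ is
nondegenerate.
\end{remark}

\section{Examples}\label{s6}

\begin{example}[The Chaplygin sleigh]
We follow diagram (\ref{diagram}) for the sleigh with its centre of mass on
the line of the blade (cf.\ \cite[Section 6]{GLMM}). Here
$E=\mathfrak{se}(2)$, with $[E_3,E_1]=E_2$, $[E_2,E_3]=E_1$ and
$[E_1,E_2]=0$. For $e=v_1E_1+v_2E_2+\omega E_3$,
\[
L(e)=\tfrac12\big(J\omega^2+mv_1^2+m(v_2+a\omega)^2\big),\qquad
D=\{v_2=0\}.
\]
The map $\Phi$ sends the covector $(\xi_1,\xi_2,\xi_3)$ at $e\in D$ to the
vector at $(\xi_1,\xi_3)$ with components
\[
\dot\xi_1=\omega\xi_2,\qquad\dot\xi_3=-v_1\xi_2 .
\]
These involve $\xi_2$, which is lost on restriction to $D$. But $D^\perp$
is spanned by $E_2-kE_3$, where $k=ma/(J+ma^2)$, so on $K$ we have
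$\xi_2=k\xi_3$, and this substitution gives $\ze_P$. The covector
$\xd L(e)=(mv_1,\,ma\omega,\,(J+ma^2)\omega)$ lies in $K$, and both routes
through the diagram yield the classical equations
\[
\dot v_1=a\omega^2,\qquad(J+ma^2)\,\dot\omega=-ma\,v_1\omega .
\]
\end{example}

\begin{example}[The role of the right anchor]
The differential $\Lambda_L^D$ is defined as soon as
$\rho(D)\subset\sT D_M$, but the theorem needs the second inclusion in
(\ref{adm}) as well. Take $E=\R\times\R$ over $M=\R$, with
$\ze(x,y,p,\xi)=(x,\xi,0,p)$, and let $D$ be the fibre over $x=0$. Then
$\rho=0$, while $\sigma(D)\not\subset\sT D_M$. For $L=\frac12y^2-V(x)$ we
get
\[
\Lambda^D_L(y)=(y,-V'(0)).
\]
The potentials $V(x)=0$ and $V(x)=x$ thus give different dynamics, although
they give the same restricted Lagrangian $l$.
\end{example}

\end{document}
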